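\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\sys}{{\mathcal S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Cross-ratio and Kapranov systems of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Fix general values for $n-3$ cross-ratios of $n$ points on $\PP^1$.
The cross-ratio degree is the number of configurations with these values,
that is, the degree of a map
\[
\overline{M}_{0,n} \longrightarrow (\PP^1)^{n-3}.
\]
We determine when this map is birational, and more generally when a product
of $\psi$-classes pulled back along forgetful maps has degree one. This
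happens exactly when the equations can be solved in stages, each of which
becomes linear once a suitable marked point is sent to infinity. The proof
uses a formula for the genus of the curve obtained by omitting one equation.
As a consequence, degree one can be recognized in polynomial time.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}
The cross-ratio is the basic projective invariant of four points on a line.
A configuration of $n$ points has $n-3$ moduli, so prescribing $n-3$
independent cross-ratios leaves finitely many configurations. Their number
is a \emph{cross-ratio degree}. These numbers count realizations of rigid
graphs on the sphere in work of Gallet--Grasegger--Schicho \cite{ggs}, and
they are local multiplicities in Goldner's tropical curve counts \cite{gol}.
Silversmith began their systematic study in \cite{sil1}.
Brakensiek--Eur--Larson--Li \cite{bell} placed them in the larger family of
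\emph{Kapranov degrees}, and proved that a Kapranov degree is nonzero exactly
when a Hall-type condition holds.

This leaves open the next case: when is the degree equal to one? For
cross-ratios, the problem is to decide which sets of $n-3$ cross-ratios
generate the function field of $\overline{M}_{0,n}$. Several sufficient
conditions are known. Independent cross-ratios which all involve a common
point have degree one; such maps appear in the work of Castravet--Tevelev
\cite{ct} on hypertrees. The upper bounds by perfect matchings in \cite{sil1}
and \cite{bell} give further cases. For the cross-ratios attached to a
triangulation of a polygon, Silversmith \cite{sil2} shows that the degree is
$2^k$, where $k$ is the number of internal triangles. To our knowledge, no
necessary and sufficient condition was known in general.

We give such a condition for all Kapranov degrees. It is an analog for
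$\overline{M}_{0,n}$ of the classification by Esterov--Gusev \cite{eg} of
tuples of lattice polytopes of mixed volume one.

\subsection{Statement of main results}
For $n \ge 4$ marked points
\begin{enumerate}
\item We prove that a system has Kapranov degree one if and only if it is
independent and can be merged into a single body (Theorem~\ref{main}).
\item We determine the sets of $n-3$ cross-ratios which are birational
coordinates on $\overline{M}_{0,n}$ (Corollary~\ref{crossratio}).
\item We show that degree one can be decided in polynomial time
(Corollary~\ref{algorithm}).
\item We give a lower bound for an arbitrary nonzero Kapranov degree
(Corollary~\ref{lower}).
\end{enumerate}
The combinatorial terms are defined in \S 1.2, and \S 1.3 collects the facts
we need about $\overline{M}_{0,n}$. In \S 2 we show that merging preserves
the degree. This gives one direction of (1).

For the converse, we omit one equation and study the curve $C$ cut out by the
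others. In \S 3 we use adjunction to write its genus as
\[
g-1=\sum_j \mu_j-\sum_v \lambda_v .
\]
Here $\lambda_v$ is the degree with which the marked point $v$ moves along
$C$, and $\mu_j \ge \lambda_v$ whenever the $j^{th}$ equation involves $v$.
If the system has degree one then $g=0$, and this forces a series of
Hall-type inequalities to be equalities. The formula plays the role that
Noether's equations play for plane Cremona maps.

In \S 4 and \S 5 we use these equalities to show that an irreducible system
of degree one has a common center. The general case follows by induction in
\S 6.

\subsection{Combinatorial Background}
Let $V$ be a set with $n \ge 4$ elements. An \emph{entry} is a pair $(S,i)$
with $i \in S \subseteq V$ and $|S| \ge 4$. For a list of entries
$(S_j,i_j)_{j \in J}$, the \emph{support} of $I \subseteq J$ is
$S_I=\bigcup_{j \in I}S_j$.

\begin{defn}
The list is \emph{independent} if
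\begin{equation}\label{hall}
|S_I| \ge |I|+3 \quad \mbox{for every nonempty } I \subseteq J.
\end{equation}
A nonempty subset $I$ of an independent list is \emph{tight} if
$|S_I|=|I|+3$. A \emph{system} on $V$ is a list $\sys$ of $n-3$ entries.
\end{defn}

A tight set $I$ is itself an independent system on $S_I$. We keep track of
the parts of a system which have already been solved by grouping its entries.

\begin{defn}
A \emph{body} on $S$ consists of $|S|-3$ copies of an entry $(S,i)$. Every
element of $S$ is called a \emph{center} of the body. A \emph{loose entry} is
a single entry $(S,i)$ with $|S| \ge 5$, and its only center is $i$. A
\emph{block} is a body or a loose entry.
\end{defn}

Our systems come with a partition into blocks. At the outset each entry is a
block, which is a body if $|S|=4$ and is loose otherwise. We denote a body by
its support. A body is tight, and a loose entry is not. A tight set is always
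a union of blocks: if it contained only part of a body, adding the remainder
would violate \eqref{hall}.

\begin{defn}\label{merge}
Let $\sys$ be an independent system.
\begin{enumerate}
\item Suppose $I$ is a tight union of at least two blocks which have a common
center. To \emph{merge} $I$ is to replace it with a body on $S_I$.
\item $\sys$ is \emph{irreducible} if it has at least two blocks, and every
proper tight subset is a single body.
\end{enumerate}
\end{defn}

\begin{exm}\label{firstex}
Consider the independent system of quadruples
\[
1278, \quad 1238, \quad 1457, \quad 2467, \quad 3567.
\]
No point lies in all five. The first two form a tight set with common center
$1$, and merge to the body $12378$. The four resulting bodies all contain
$7$, and merge to a single body. By Theorem~\ref{main} the degree is one. On
the other hand, the system $1234$, $1256$, $3456$ is irreducible and has no
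common center, so its degree is at least two.
\end{exm}

\subsection{Algebraic Geometry Background}
We work over $\C$, and refer to \cite{kap} and \cite{keel} for the following
facts. For $|S| \ge 3$, let $M_S$ be the moduli space of stable rational
curves marked by $S$. It is smooth and projective of dimension $|S|-3$. Its
\emph{interior} parametrizes tuples $(z_v)_{v \in S}$ of distinct points of
$\PP^1$, up to $\mathrm{PGL}_2$. For $S \subseteq V$ there is a forgetful map
$f_S : M_V \to M_S$.

The class $\psi_i$ of the cotangent line at $i \in S$ is basepoint free, and
defines Kapranov's birational morphism
\[
\kappa_{S,i}: M_S \longrightarrow \PP^{|S|-3}.
\]
On the interior this is an open embedding: put $z_i=\infty$, and record the
remaining $z_v$ up to translation and scaling. In particular
$\psi_i^{|S|-3}$ is the class of a point.

\begin{defn}
For an entry $(S,i)$ let $X_{S,i}=f_S^*\psi_i \in H^2(M_V)$. The
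\emph{Kapranov degree} of a system $\sys=(S_j,i_j)_{j \in J}$ is
\[
\deg \sys=\int_{M_V}\prod_{j \in J}X_j, \quad \mbox{where } X_j=X_{S_j,i_j}.
\]
\end{defn}

If $|S|=4$ then $f_S: M_V \to \PP^1$ is the cross-ratio, and $X_{S,i}$ is the
class of a fiber. So a system of quadruples gives a cross-ratio degree. More
generally, the product of the classes in a body is the class of a fiber of
$f_S$, and does not depend on $i$.

\begin{thm}[Brakensiek--Eur--Larson--Li \cite{bell}]\label{positive}
For a system $\sys$, $\deg \sys>0$ if and only if $\sys$ is independent.
\end{thm}

The complement of the interior of $M_V$ is a union of divisors
\[
D_A \simeq M_{A \cup \{*\}} \times M_{A^c \cup \{*\}},
\]
one for each partition $V=A \sqcup A^c$ with $|A|,|A^c| \ge 2$. The map $f_S$
sends $D_A$ onto $M_S$ exactly when one side contains all but at most one
element of $S$. In this case $f_S|_{D_A}$ is a forgetful map on the factor
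for that side, with the remaining element of $S$, if there is one, renamed
$*$.

\section{Tight sets and the Kapranov degree}\label{sec:two}
\begin{lem}\label{linear}
If the blocks of an independent system $\sys$ have a common center, then
$\deg \sys=1$.
\end{lem}
\begin{proof}
Let $p$ be the common center. The product over a body does not depend on the
distinguished element, so we may assume $i_j=p$ for all $j$. Pull back a
general hyperplane along each map $\kappa_{S_j,p}\circ f_{S_j}$. By Bertini's
theorem, these divisors meet in $\deg \sys$ distinct points, all in the
interior. The map $\kappa_{V,p}$ identifies the interior with an open subset
of $\PP^{n-3}$, and the divisors with hyperplanes. A linear space which meets
an open set in a finite set meets it in at most one point. Hence
$\deg \sys \le 1$, and Theorem~\ref{positive} gives equality.
\end{proof}

\begin{lem}\label{product}
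Let $I$ be a tight subset of an independent system $\sys$, and let $\sys'$ be
obtained by replacing $I$ with a body on $S_I$. Then $\sys'$ is independent,
and
\[
\deg \sys=\deg I \cdot \deg \sys'.
\]
In particular, merging preserves the degree.
\end{lem}
\begin{proof}
The class $\prod_{j \in I}X_j$ is the pullback of a top degree class on
$M_{S_I}$, which is $\deg I$ times the class of a point. This gives the
formula. Independence of $\sys'$ follows from Theorem~\ref{positive}, and the
last statement from Lemma~\ref{linear}.
\end{proof}

\begin{lem}\label{vanish}
Let $(S_j,i_j)_{j \in J}$ be an independent list.
\begin{enumerate}
\item The product $\prod_{j \in J}X_j$ is nonzero.
\item If $(Q,q)$ is an entry and $X_{Q,q}\prod_{j \in J}X_j=0$, then
$Q \subseteq S_I$ for some tight $I \subseteq J$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), add copies of an entry $(V,i)$ until the list has length $n-3$. The
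result is independent, so Theorem~\ref{positive} applies. In (2), the list
with $(Q,q)$ adjoined is not independent, by (1). Thus
$|S_I \cup Q| \le |I|+3$ for some $I \subseteq J$, and $I$ is nonempty since
$|Q| \ge 4$. By \eqref{hall}, $I$ is tight and $Q \subseteq S_I$.
\end{proof}

\section{The Kapranov curves}\label{sec:three}
In this section we study the curves cut out by $n-4$ entries. We first
express the relevant divisor classes in terms of a map to $(\PP^1)^{n-3}$.

\subsection{Divisors on $M_V$}
Fix a triple $\Gamma \subseteq V$, and place its elements at three fixed
points of $\PP^1$. The position of $v \in V$ is then a morphism
$z_v: M_V \to \PP^1$. It is constant if $v \in \Gamma$, and is the
cross-ratio $f_{\Gamma \cup \{v\}}$ otherwise. Let $L_v$ be the pullback by
$z_v$ of the class of a point.

Call $A \subseteq V$ \emph{small} if $|A| \ge 2$ and $|A \cap \Gamma| \le 1$.
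Each boundary divisor is $D_A$ for a unique small $A$. All sums over $A$
below run over small sets.

\begin{lem}\label{classes}
For distinct $v,w \in V$ and an entry $(S,i)$,
\begin{align}
L_v+L_w &= \sum_{A \ni v,w} D_A, \label{pair}\\
K_{M_V} &= -2\sum_{v \in V}L_v+\sum_A (|A|-2)D_A, \label{canonical}\\
X_{S,i} &= -2L_i+\sum_{A \ni i,\ |A \cap S| \ge 2}D_A
-\sum_{S \setminus A=\{i\}}D_A. \label{psi}
\end{align}
\end{lem}
\begin{proof}
Near a general point of $D_A$ we may write
\[
z_v=y+\epsilon u_v \quad \mbox{for } v \in A,
\]
where $\epsilon$ is a local equation for $D_A$ and two of the $u_v$ are
normalized to $0$ and $1$. If $A$ meets $\Gamma$, we take $y$ to be the
constant position of that element. Local coordinates are given by $\epsilon$,
the other $|A|-2$ of the $u_v$, the $z_v$ with $v \notin A \cup \Gamma$, and
$y$ if it is not constant.

The pullback by $(z_v,z_w)$ of the diagonal of $\PP^1 \times \PP^1$ misses
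the interior. It contains $D_A$ exactly when $v,w \in A$, and then with
multiplicity one. This is \eqref{pair}. The map
$(z_v)_{v \notin \Gamma}: M_V \to (\PP^1)^{n-3}$ is an open embedding on the
interior, and its Jacobian vanishes to order $|A|-2$ along $D_A$. This is
\eqref{canonical}.

On the interior, the cotangent line at $i$ is $z_i^*\Omega_{\PP^1}$, and this
bundle has class $-2L_i$. To prove \eqref{psi}, we compute the order along
$D_A$ of its generator $dz$, viewed as a cotangent vector at $i$ of the
stable $S$-marked curve. If $i \in A$ and $|A \cap S| \ge 2$, then $i$ lies
on a component with coordinate $u=(z-y)/\epsilon$, so $dz=\epsilon\, du$ has
a simple zero. If $S \setminus A=\{i\}$, only the component with coordinate
$u$ survives. A local coordinate at $i$ is then $1/u=\epsilon/(z-y)$, so $dz$
has a simple pole. In all other cases $z$ remains a local coordinate at $i$.
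\end{proof}

\begin{defn}
Let $B$ be either side of a boundary divisor. The entry $(S,i)$ \emph{lies
on} $B$ if $i \in B$ and $|S \cap B| \ge 3$, or if $S \setminus B=\{i\}$.
\end{defn}

Suppose $B$ is the side containing $i$. If $|S \cap B| \ge 3$, the
restriction of $X_{S,i}$ to the boundary divisor is pulled back from
$M_{B \cup \{*\}}$. If $|S \cap B|=1$, it is pulled back from
$M_{B^c \cup \{*\}}$. If $|S \cap B|=2$, then $i$ lies on a component of the
$S$-marked curve with three special points, and the restriction is zero. So
either the restriction is zero, or the entry lies on exactly one side and the
restriction is pulled back from the factor for that side.

\subsection{The genus formula}
Let $(S_j,i_j)$, $1 \le j \le n-4$, be an independent list. Its
\emph{Kapranov curve} $C \subseteq M_V$ is the intersection of the pullbacks
of general hyperplanes along the maps $\kappa_{S_j,i_j}\circ f_{S_j}$. By
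Bertini's theorem and Lemma~\ref{vanish}, $C$ is a nonempty smooth curve with
no component in the boundary. Define $g$ by $\chi(\mathcal{O}_C)=1-g$, and
set
\[
m_A=D_A \cdot C \ge 0, \qquad \lambda_v=L_v \cdot C \ge 0,
\]
\[
\alpha_j=\sum_{A \ni i_j,\ |A \cap S_j| \ge 2}m_A, \qquad
\beta_j=\sum_{S_j \setminus A=\{i_j\}}m_A, \qquad
\mu_j=\alpha_j-\lambda_{i_j}.
\]

\begin{lem}\label{sides}
If $m_A>0$, then each of the $n-4$ entries lies on $A$ or on $A^c$, and
exactly $|A|-2$ of them lie on $A$. The sum of $m_A$ over the small sets on
which the $j^{th}$ entry lies is $\alpha_j+\beta_j$.
\end{lem}
\begin{proof}
The number $m_A$ is the degree of $\prod X_j$ on $D_A$. If it is nonzero,
then no $X_j$ restricts to zero, and the number of classes pulled back from
$M_{A \cup \{*\}}$ is the dimension $|A|-2$ of this factor. In particular
$m_A=0$ if $i_j \in A$ and $|A \cap S_j|=2$, which gives the last statement.
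\end{proof}

\begin{thm}\label{genus}
The Kapranov curve satisfies
\[
g-1=\sum_{j=1}^{n-4}\mu_j-\sum_{v \in V}\lambda_v .
\]
Furthermore $\mu_j \ge \lambda_v$ for every $v \in S_j$, and
\begin{equation}\label{center}
\mu_j-\lambda_{i_j}=X_j \cdot C+\beta_j .
\end{equation}
\end{thm}
\begin{proof}
By \eqref{psi}, $X_j \cdot C=\alpha_j-\beta_j-2\lambda_{i_j}$. This is
\eqref{center}, and shows that $\mu_j \ge \lambda_{i_j}$. For
$v \in S_j \setminus \{i_j\}$, Equation~\eqref{pair} gives
\[
\lambda_{i_j}+\lambda_v=\sum_{A \ni i_j,v}m_A \le \alpha_j,
\]
so $\mu_j \ge \lambda_v$. By Lemma~\ref{sides},
$\sum_A(|A|-2)m_A=\sum_j(\alpha_j+\beta_j)$. Adjunction and
\eqref{canonical} now yield
\begin{align*}
2g-2 &= \Big(K_{M_V}+\sum_j X_j\Big)\cdot C\\
&= -2\sum_v\lambda_v+\sum_j(\alpha_j+\beta_j)
+\sum_j(\alpha_j-\beta_j-2\lambda_{i_j})\\
&= 2\sum_j\mu_j-2\sum_v\lambda_v. \qedhere
\end{align*}
\end{proof}

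\subsection{Curves in a system of degree one}
Now let $(S_j,i_j)$, $0 \le j \le n-4$, be a system of degree one, and let
$C$ be the Kapranov curve of the entries with $j \ne 0$. Thus
$X_0 \cdot C=1$.

\begin{lem}\label{line}
The map $\kappa_{S_0,i_0}\circ f_{S_0}$ sends $C$ isomorphically onto a line.
\end{lem}
\begin{proof}
Consider the variety of tuples consisting of a point of $M_V$ and, for each
$j \ne 0$, a hyperplane through its image in $\PP^{|S_j|-3}$. It is a fiber
product of projective bundles over $M_V$, so is irreducible, and $C$ is a
general fiber of its projection to the space of tuples of hyperplanes. By
Stein factorization, the components of $C$ belong to one connected family, so
they have the same degree against $X_0$. Since $X_0 \cdot C=1$, the smooth
curve $C$ is irreducible and maps with degree one onto a line.
\end{proof}

Choose $\Gamma$ with $i_0 \in \Gamma \subseteq S_0$. For an integer $t \ge 0$
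let
\[
V_t=\{v \in V \mid \lambda_v \le t\}, \qquad
I_t=\{j \ne 0 \mid \mu_j \le t\}.
\]

\begin{thm}\label{levels}
With the notation above,
\begin{enumerate}
\item $|V_0|=|I_0|+3$.
\item For $t \ge 1$, the set $I_t \cup \{0\}$ is tight with support $V_t$.
\item $\mu_j=\max\{\lambda_v \mid v \in S_j\}$ for every $j \ne 0$.
\end{enumerate}
\end{thm}
\begin{proof}
For $v \in S_0 \setminus \Gamma$, the cross-ratio of $\Gamma \cup \{v\}$ is a
ratio of two linear forms on the target of $\kappa_{S_0,i_0}$. By
Lemma~\ref{line} this implies $S_0 \subseteq V_1$. By Theorem~\ref{genus},
$S_j \subseteq V_t$ for $j \in I_t$. Since the system is independent and
$\Gamma \subseteq V_0$, we have
\begin{equation}\label{ineq}
|V_0|-|I_0|-4 \ge -1, \qquad |V_t|-|I_t|-4 \ge 0 \quad \mbox{for } t \ge 1.
\end{equation}
On the other hand $g=0$, so Theorem~\ref{genus} gives
\[
-1=\sum_{t \ge 0}(n-4-|I_t|)-\sum_{t \ge 0}(n-|V_t|)
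=\sum_{t \ge 0}(|V_t|-|I_t|-4).
\]
Hence all the inequalities in \eqref{ineq} are equalities, which proves (1)
and (2). If $S_j \subseteq V_t$ for some $j \notin I_t \cup \{0\}$, then
adjoining $j$ to $I_0$ (if $t=0$) or to $I_t \cup \{0\}$ (if $t \ge 1$)
violates \eqref{hall}. This proves (3).
\end{proof}

\section{Systems with a loose entry}\label{sec:four}
Throughout this section $\sys$ is an irreducible system of degree one, and
its entry $(S_0,a)$ is loose. Let $C \simeq \PP^1$ be the Kapranov curve of
the other entries. We show that $a$ is a center of every block.

Take $\Gamma=\{a,b,c\}$, where $b,c$ are any two elements of
$S_0 \setminus \{a\}$. The tight set $I_1 \cup \{0\}$ of Theorem~\ref{levels}
contains a loose entry, so by irreducibility it is all of $\sys$. Thus, for
every such $\Gamma$,
\begin{equation}\label{atmostone}
\lambda_v \le 1 \mbox{ for all } v \in V, \qquad
\mu_j \le 1 \mbox{ for all } j \ne 0.
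\end{equation}

Put the point $a$ at infinity. By Lemma~\ref{line}, the positions along $C$
of the points $b \in S_0 \setminus \{a\}$ are given, up to translation and
scaling, by linear forms $\ell_b$ on $C$. Since $C$ meets the interior these
forms are distinct. Since the image of $C$ is not a point, they are not all
collinear when viewed as points in the plane of linear forms. In the same
coordinate, the position of a point $v \notin S_0$ is a homogeneous rational
function $\ell_v$ of degree one. For $\Gamma=\{a,b,c\}$ and $v \ne a$, the
number $\lambda_v$ is the degree of the map
\begin{equation}\label{ratio}
\frac{\ell_v-\ell_b}{\ell_c-\ell_b}: C \longrightarrow \PP^1 .
\end{equation}

\begin{lem}\label{alllinear}
For every $v \ne a$, $\ell_v$ is a linear form.
\end{lem}
\begin{proof}
Suppose $\ell_v$ has a pole at $x \in C$. By \eqref{atmostone}, for all $b,c$
the function \eqref{ratio} has a simple pole at $x$ and no other pole. It
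follows that $x$ is the only pole of $\ell_v$, that it is simple, and that
$\ell_v-\ell_b$ vanishes at the zero of $\ell_c-\ell_b$.

A nonzero homogeneous function of degree one with a single simple pole has at
most two zeros. So for each $b$, the differences $\ell_c-\ell_b$ have at most
two directions. Choose three of the $\ell_b$ which form a triangle. Since
$|S_0| \ge 5$ there is a fourth, and for each vertex of the triangle it lies
on one of the two sides through that vertex. Hence it lies on two sides, and
is itself a vertex, a contradiction.
\end{proof}

\begin{thm}\label{loose}
The point $a$ is a center of every block of $\sys$.
\end{thm}
\begin{proof}
First, let $(S_j,i)$ be a loose entry with $j \ne 0$, and suppose $i \ne a$.
If $X_j \cdot C=0$, then by Lemma~\ref{vanish} the set $S_j$ lies in the
support of a tight set not containing $0$. This tight set is a body, and
adjoining $j$ to it violates \eqref{hall}. So $X_j \cdot C>0$.
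Equations~\eqref{center} and \eqref{atmostone} then force $\lambda_i=0$ for
every choice of $b$ and $c$. By \eqref{ratio}, $\ell_i$ is collinear with
every pair $\ell_b,\ell_c$. This is impossible, since three of the $\ell_b$
form a triangle.

Next, let $S$ be a body, and suppose $a \notin S$. Label four of its elements
$1,2,3,4$. The map $f_S$ is constant on $C$, so the three quadratic forms
\[
(\ell_1-\ell_2)(\ell_3-\ell_4), \quad (\ell_1-\ell_3)(\ell_2-\ell_4), \quad
(\ell_1-\ell_4)(\ell_2-\ell_3)
\]
are proportional. Thus $\ell_1-\ell_2$, $\ell_1-\ell_3$ and $\ell_1-\ell_4$
divide the same quadratic form. Two of them, say the first two, are therefore
proportional. This means that the cross-ratio of $\{a,1,2,3\}$ is constant on
$C$. By Lemma~\ref{vanish} and irreducibility, these four points lie in a
body $S'$, and $S' \ne S$. Since $|S \cap S'| \ge 3$, the bodies $S$ and $S'$
together form a tight set. It does not contain the entry $0$, contradicting
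irreducibility.
\end{proof}

\section{Systems of bodies}\label{sec:five}
Now let $\sys$ be an irreducible system of degree one whose blocks are all
bodies. Two bodies with at least three common points form a tight set, which
must be all of $\sys$. In that case there is a common center, so we assume
for the rest of this section that
\begin{equation}\label{twopoints}
|S \cap S'| \le 2 \quad \mbox{for distinct bodies } S,S'.
\end{equation}

\subsection{Moving one point of a body}
For a body $B$ and a point $e \in B$, consider the maps
\[
M_V \stackrel{\phi}{\longrightarrow} Y=\prod_S M_S \longrightarrow
Y_{B,e}=M_{B \setminus \{e\}} \times \prod_{S \ne B}M_S,
\]
where $S$ runs over the bodies. Let $C_{B,e}$ be a general fiber of the
composite, and choose a triple $\Gamma \subseteq B \setminus \{e\}$.

Let $\sys'$ be obtained from $\sys$ by replacing $B$ with an entry $0$
supported on $\Gamma \cup \{e\}$ and, if $|B| \ge 5$, a body on
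$B \setminus \{e\}$. The product of the new classes is again the class of a
fiber of $f_B$. So $\deg \sys'=1$, and $C_{B,e}$ is the Kapranov curve of the
entries of $\sys'$ other than $0$. On this curve $\lambda_e=1$, and
$\lambda_u=0$ for $u \in B \setminus \{e\}$.

Note that $m_A>0$ exactly when $D_A$ maps onto $Y_{B,e}$. In this case $D_A$
maps onto $M_S$ for each body $S \ne B$, so such a body lies on $A$ if and
only if $|S \setminus A| \le 1$.

\begin{lem}\label{collide}
There is an integer $\Lambda \ge 0$ such that on $C_{B,e}$ the following hold
for every body $S \ne B$.
\begin{enumerate}
\item $\lambda_v=\Lambda$ for all $v \notin B$, and $\Lambda \ge 1$ if
$e \in S$.
\item If $A$ is small, $m_A>0$, and $S$ lies on $A$, then
$S \setminus A \subseteq B$.
\item The sum of $m_A$ over the small sets on which $S$ lies is $2\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem~\ref{levels} to $\sys'$. By part (3) of that theorem, all the
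entries of a body $S \ne B$ have the same value
$\mu_S=\max_{v \in S}\lambda_v$, and the entries supported on
$B \setminus \{e\}$ belong to $I_0$. By parts (1) and (2), for each $t \ge 0$
the body $B$ and the bodies with $\mu_S \le t$ form a tight subset of $\sys$,
with support $V_t \cup \{e\}$. By irreducibility this subset is either $B$ or
all of $\sys$. Let $\Lambda$ be the least $t$ for which it is all of $\sys$.
Then $\lambda_v=\Lambda$ for $v \notin B$, and $\mu_S=\Lambda$ for $S \ne B$.
If $e \in S$ then $\mu_S \ge \lambda_e=1$. This proves (1).

Let $v \in S \setminus B$, which is nonempty by \eqref{twopoints}. We may
take $v$ to be the distinguished element of the entries of $S$, as this does
not change the curve. For these entries $\mu_j=\lambda_v=\Lambda$. Hence
$\alpha_j=2\Lambda$, and $\beta_j=0$ by \eqref{center}. Now (3) follows from
Lemma~\ref{sides}. The vanishing of $\beta_j$ says that no small $A$ with
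$m_A>0$ has $S \setminus A=\{v\}$. Since $v \in S \setminus B$ was arbitrary,
(2) follows.
\end{proof}

\begin{lem}\label{exists}
There are a body $B$, a point $e \in B$, and a set $A$ with
$|A \cap B| \le 1$, such that $D_A \cdot C_{B,e}>0$ and some body $S \ne B$
lies on $A$.
\end{lem}
\begin{proof}
The bodies are not pairwise disjoint, since there are at least two of them
and $\sum(|S|-3)=n-3$. Choose distinct bodies $B,S$ and a point
$e \in B \cap S$, and work on $C=C_{B,e}$. Then $\Lambda \ge 1$. Fix
$h \in S \setminus B$.

Suppose that every small $A$ with $m_A>0$ on which $S$ lies has
$|A \cap B| \ge 2$. By \eqref{pair}, such a set cannot contain two points of
$B \setminus \{e\}$. So it contains $e$ and one point
$u \in B \setminus \{e\}$. It also contains $h$, by Lemma~\ref{collide}(2).
Lemma~\ref{collide}(3) and \eqref{pair} give
\[
2\Lambda \le \sum_{A \ni e,h}m_A=\lambda_e+\lambda_h=1+\Lambda,
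\]
so $\Lambda=1$. For each $u \in B \setminus \{e\}$ we have
$\sum_{A \ni e,u}m_A=1$. Thus two distinct points $u,u'$ occur in this way.

The maps $z_e,z_h: C \to \PP^1$ have degree one. They take the constant value
$z_u$ at a common point of $C$, and likewise the value $z_{u'}$. In a
coordinate with $z_u=0$ and $z_{u'}=\infty$ their ratio is constant. So the
cross-ratio of $\{u,u',e,h\}$ is constant on $C$.

By Lemma~\ref{vanish}, these four points lie in the support of a tight subset
$I$ of $\sys'$ with $0 \notin I$. If $I$ contains an entry supported on
$B \setminus \{e\}$, then $B \subseteq S_I$, and adjoining $0$ violates
\eqref{hall}. Otherwise $I$ is a proper tight subset of $\sys$, hence a body
different from $B$. This body contains $u,u',e \in B$, which contradicts
\eqref{twopoints}.
\end{proof}

\subsection{The common center}
The divisor $D_A$ of Lemma~\ref{exists} also meets the curves attached to
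other bodies. Applying Lemma~\ref{collide} to all of these curves produces
the common center.

\begin{thm}\label{bodies}
The bodies of $\sys$ have a common point.
\end{thm}
\begin{proof}
Let $B,e,A$ be as in Lemma~\ref{exists}. Let $\A$ be the set of bodies which
lie on $A$, so $\A \ne \emptyset$ and $B \notin \A$. Every body
$S \notin \A$ has $|S \cap A| \le 1$. By Lemma~\ref{sides}, the bodies of
$\A$ contain $|A|-2$ entries in all. Hence by \eqref{hall} the set
\[
N=\bigcup_{S \in \A}(S \setminus A)
\]
is nonempty. We proceed in three steps.

\smallskip
\noindent\textbf{Step 1:} The divisor $D_A$ maps onto $Y_{B,e}$, which has
dimension $n-4$. So $\Delta=\phi(D_A)$ is a prime divisor in $Y$. It meets
the product of the interiors, because $D_A$ maps onto every factor $M_S$.

Let $\Z$ be the set of bodies $S$ such that $\Delta$ is not pulled back from
the product of the factors other than $M_S$. The restriction of $\phi$ to
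$D_A$ is the product of two maps
\[
M_{A \cup \{*\}} \longrightarrow \prod_{S \in \A}M_S, \qquad
M_{A^c \cup \{*\}} \longrightarrow \prod_{S \notin \A}M_S,
\]
and the first is surjective. Therefore $\Z \cap \A=\emptyset$, and
\begin{equation}\label{notonto}
M_{A^c \cup \{*\}} \longrightarrow \prod_{S \in \Z}M_S
\quad \mbox{is not surjective.}
\end{equation}

We claim that every $B' \in \Z$ contains $N$. Over the product of the
interiors in $Y_{B',e'}$, the map $Y \to Y_{B',e'}$ is a $\PP^1$-bundle. So
if $\Delta$ does not map onto $Y_{B',e'}$, it is a union of fibers over that
open set. Any two interior points of $M_{B'}$ are connected by moving one
marked point at a time. Hence if this happened for all $e' \in B'$, we would
have $B' \notin \Z$. So $D_A \cdot C_{B',e'}>0$ for some $e' \in B'$. Since
$|A \cap B'| \le 1$, the set $A$ is small for any triple in $B'$, and
Lemma~\ref{collide}(2) gives $N \subseteq B'$.

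\smallskip
\noindent\textbf{Step 2:} View the members of $\Z$ as bodies in
$A^c \cup \{*\}$, by renaming a point of $A$ as $*$. By \eqref{notonto} the
product of their classes is zero. By Lemma~\ref{vanish}, some subset of their
entries violates \eqref{hall}, and we may enlarge it to a union of bodies
$\Z' \subseteq \Z$. Put
\[
W=\bigcup_{S \in \Z'}(S \setminus A), \qquad k=\sum_{S \in \Z'}(|S|-3).
\]
Since $\sys$ is independent, some member of $\Z'$ meets $A$. So the support
of $\Z'$ after renaming is $W \cup \{*\}$, and the violation reads
\begin{equation}\label{over}
k \ge |W|-1.
\end{equation}
By Step 1, $N \subseteq W$. Thus $\A \cup \Z'$ has support in $A \cup W$, and
has at least $|A|+|W|-3$ entries. It is therefore tight. Since it contains at
least two bodies, it is all of $\sys$.

\smallskip
\noindent\textbf{Step 3:} Suppose $N$ contains two points $p,q$. Each
$S \in \Z'$ contains both of them, so by \eqref{twopoints} the sets
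$S \setminus (A \cup \{p,q\})$ are pairwise disjoint. They lie in
$W \setminus \{p,q\}$ and have at least $|S|-3$ elements each. This gives
$k \le |W|-2$, contradicting \eqref{over}.

So $N=\{p\}$. Then $\A$ has $|A|-2$ entries and support in $A \cup \{p\}$, so
it is a proper tight set. By irreducibility it is a single body, and this
body contains $p$ by the definition of $N$. All the other bodies belong to
$\Z'$, and contain $p$ by Step 1.
\end{proof}

\section{Classification, algorithm, and lower bound}\label{sec:six}
\begin{thm}\label{main}
A system $\sys$ has Kapranov degree one if and only if it is independent and
some sequence of merges reduces it to a single body. In this case every
maximal sequence of merges does so.
\end{thm}
\begin{proof}
A single body has degree one, and merging preserves the degree by
Lemma~\ref{product}. So the condition is sufficient.

Conversely, suppose $\deg \sys=1$. Then $\sys$ is independent by
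Theorem~\ref{positive}. A merge preserves the degree and lowers the number of
blocks, so it suffices to find a merge whenever $\sys$ has at least two
blocks. Choose $I$ minimal among the tight sets containing at least two
blocks; $\sys$ itself is such a set. Then $I$ is an irreducible system on
$S_I$, and $\deg I=1$ by Lemma~\ref{product}. If $I$ has a loose entry, its
blocks have a common center by Theorem~\ref{loose}. If not, they have a
common center by Theorem~\ref{bodies} and the opening paragraph of \S 5.
Hence $I$ can be merged.
\end{proof}

\begin{cor}\label{crossratio}
The cross-ratios of quadruples $T_1,\ldots,T_{n-3} \subseteq V$ generate the
function field of $\overline{M}_{0,n}$ if and only if both of the following
hold.
\begin{enumerate}
\item Any $k \ge 1$ of the quadruples cover at least $k+3$ points.
\item The family $T_1,\ldots,T_{n-3}$ can be reduced to the single set $V$ by
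repeatedly replacing sets $S_1,\ldots,S_k$, $k \ge 2$, with their union,
where
\[
S_1 \cap \cdots \cap S_k \ne \emptyset \quad \mbox{and} \quad
|S_1 \cup \cdots \cup S_k|-3=\sum_{i=1}^k(|S_i|-3).
\]
\end{enumerate}
In particular, suppose that (1) holds, and that any $k$ of the quadruples
cover at least $k+4$ points for $1<k<n-3$. Then the cross-ratio degree is one
if and only if some point lies in every $T_i$.
\end{cor}
\begin{proof}
The cross-ratios generate the function field exactly when the map to
$(\PP^1)^{n-3}$ has degree one. All the blocks which arise are bodies, so (2)
restates Definition~\ref{merge}, and Theorem~\ref{main} applies. Under the
last hypothesis, the only possible merge involves all the quadruples.
\end{proof}

\begin{cor}\label{algorithm}
It can be decided in time polynomial in $n$ whether a Kapranov degree is one.
\end{cor}
\begin{proof}
The function $I \mapsto |S_I|-|I|$ is submodular, so it can be minimized in
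polynomial time over the sets lying between two given sets \cite{gls}.
Minimizing over the sets containing a given entry, for each entry in turn,
tests independence.

To find a merge, run over all $p \in V$ and all pairs of blocks having $p$ as
a center. Minimize over the sets which contain the pair and lie in the union
of the blocks having $p$ as a center. A merge exists exactly when one of
these minima is $3$, and a minimizer is then a set which can be merged. There
are at most $n-4$ merges, and by Theorem~\ref{main} the choices made do not
affect the answer.
\end{proof}

\begin{cor}\label{lower}
Let $\sys$ be an independent system. Reduce it to a single body by repeatedly
choosing $I$ minimal among the tight sets with at least two blocks, and
replacing $I$ with a body on $S_I$. If the blocks of $I$ have no common
center at exactly $k$ of these steps, then $\deg \sys \ge 2^k$.
\end{cor}
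\begin{proof}
By Lemma~\ref{product}, $\deg \sys$ is the product of the degrees of the
irreducible systems $I$. Each factor is positive by Theorem~\ref{positive}.
An irreducible system with no common center admits no merge, so its degree is
at least two by Theorem~\ref{main}.
\end{proof}

\end{document}
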